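\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\Cas}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\pd}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\hx}{\hat\xi}

\title{Local Casimir Invariants of Lie--Poisson Bracket\\
Extensions of Arbitrary Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the local Casimir invariants of the Lie--Poisson brackets formed
by extending the canonical bracket of two-dimensional flow to several fields.
The extension may be solvable or semidirect and of any order, and the density
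may contain any number of derivatives. Casimirs without derivatives are given
by a closed formula, which needs none of the conditions imposed by Thiffeault
and Morrison in the singular case. Near a generic jet, every local Casimir
differs from one of these by the integral of an advected scalar. The
decomposition is global and explicit for a class containing all extensions of
order less than five, and we show that it cannot be global in general. For
nonsingular extensions, such as compressible reduced magnetohydrodynamics, the
Casimirs taken separately over each family of contours determine the generic
coadjoint orbits on the sphere.
\end{abstract}

\section{Introduction}

The subject of this paper is the set of Casimir invariants of a Lie--Poisson
bracket obtained by extending the canonical bracket of two-dimensional flow.
Such brackets govern many fluid and plasma models with several fields, among
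them low-beta reduced magnetohydrodynamics (MHD)~\cite{MH} and compressible
reduced MHD (CRMHD)~\cite{HHM}. Casimirs restrict the states that the dynamics
can reach, and they are the input to the energy-Casimir method~\cite{HMRW}. It
therefore matters whether a given list of them is complete.

Thiffeault and Morrison~\cite{TM} described an extension by a constant
tensor~$W$, reduced the extensions of order at most four to normal forms, and
gave a method for finding Casimirs. Yanovski~\cite{Y1} observed that $W$ is the
multiplication table of a commutative associative algebra. The classification
thereby becomes that of such algebras, and over $\mathbb C$ the solvable normal
forms are known to be finite in number through order five and not
beyond~\cite{Poonen}.

Less is known about the Casimirs. The method of~\cite{TM} assumes that the
density contains no derivatives of the fields. It then succeeds when a certain
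matrix $g$, the last slice of $W$, is nonsingular. For singular $g$ it needs
two further conditions, both coordinate-dependent. Yanovski~\cite{Y2} gave an
invariant form of the nonsingular case and left the singular case aside. For
Leibniz extensions of a semisimple Lie algebra the polynomial invariants were
found by Ra\"{\i}s and Tauvel~\cite{RT}. For the brackets of two-dimensional
flow, the completeness results that we know of concern a single field: the
generic coadjoint orbits of the Euler equation were classified by Izosimov,
Khesin and Mousavi~\cite{IKM,IK}.

We will remove both the conditions on $g$ and the restriction on the density.
Our main result is that, for every solvable or semidirect extension,
\[
 \text{local Casimir}
 =\text{Casimir without derivatives}+\int\text{advected scalar}
\]
near every generic jet, with the first term given by a closed formula. The
restriction to generic jets cannot be dropped. When $g$ is nonsingular we also
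treat invariants that are not local.

The paper is arranged as follows. Section~\ref{sec:LP} sets up the brackets and
the Casimir condition. In Section~\ref{sec:free} we find the Casimirs without
derivatives (Theorem~\ref{thm:free}), and show that a property of the singular
case observed in~\cite{TM} at low order fails at order five. In
Section~\ref{sec:der} we admit derivatives, first for a class of extensions
that we call regular (Theorem~\ref{thm:reg}) and then for all of them
(Theorem~\ref{thm:gen}). Section~\ref{sec:orb} shows that the Casimirs of a
nonsingular extension are complete (Theorem~\ref{thm:orb}).
Section~\ref{sec:low} applies the results to the low-order normal forms, and
Section~\ref{sec:disc} discusses what remains open. Two lemmas are proved in
the appendices.

\section{Lie--Poisson Brackets}\label{sec:LP}

We first rewrite the extensions of~\cite{TM} in the algebraic language
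of~\cite{Y1}. We then derive some consequences of the Casimir condition that
are used throughout.

\subsection{Extensions as Commutative Algebras}

The base algebra consists of the smooth functions of $(x,y)$, with bracket
\begin{equation}\label{eq:br}
 [f,h]=f_xh_y-f_yh_x .
\end{equation}
A tensor $W$ defines a real algebra $A$ with basis $e^\mu$ and products
$e^\mu e^\nu=W_\lambda{}^{\mu\nu}e^\lambda$. When $A$ is commutative and
associative, the $A$-valued functions form a Lie algebra under~\eqref{eq:br}.
This is the extension.

As in~\cite{TM}, we work with a block in triangular form. The vectors
$e^1,\dots,e^n$, $n\ge1$, span a nilpotent ideal $\nn$, and for $\mu,\nu\ge1$
the product $e^\mu e^\nu$ involves only the $e^\lambda$ with
$\lambda>\max(\mu,\nu)$. The extension is \emph{solvable} if $A=\nn$, and
\emph{semidirect} if $A=\R e^0\oplus\nn$ with $e^0=1$. In both cases we call
$n$ the order.

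The fields $\xi=\xi^\lambda e_\lambda$ take values in the dual space $M=A^*$,
on which $A$ acts by $\la am,b\ra=\la m,ab\ra$. Formula~\eqref{eq:br} then also
defines $[\alpha,v]$ for $A$-valued $\alpha$ and $M$-valued $v$. When one of
the functions has compact support,
\begin{equation}\label{eq:cyc}
 \int\la[\alpha,v],\beta\ra=-\int\la[\beta,v],\alpha\ra
 =\int\la v,[\beta,\alpha]\ra .
\end{equation}
The Lie--Poisson bracket is
$\{H_1,H_2\}=\int\la\xi,[\delta H_1/\delta\xi,\delta H_2/\delta\xi]\ra$, and
the variations it generates are $\delta_\alpha\xi=[\alpha,\xi]$.

The simultaneous null eigenvectors form the \emph{socle}
\[
 Z=\{a\in\nn:\ \nn a=0\},\qquad r=\dim Z\ge1 .
\]
We choose the triangular basis so that its last $r$ vectors span $Z$. We write
$\eta=(\eta^1,\dots,\eta^r)$ for the last $r$ fields, $m_1,\dots,m_r$ for the
last $r$ dual basis vectors, and $\zeta$ for the remaining fields.

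The matrix $g$ of~\cite{TM} is $g^{\mu\nu}=W_n{}^{\mu\nu}$, $1\le\mu,\nu<n$. It
is nonsingular exactly when $r=1$. Indeed, if $r>1$ then $e^{n-1}$ is a null
vector of $g$. If $r=1$, every nonzero ideal contains $e^n$. Hence
$\la e_n,\nn a\ra=0$ forces $\nn a=0$, and $a$ is a multiple of $e^n$.

\subsection{Casimir Condition}\label{sec:cond}

A \emph{differential function} is a smooth function of finitely many of the
derivatives $\xi^\lambda_J$, where $J$ is a multi-index. Unless we say
otherwise, it is defined for all values of its arguments and does not involve
$(x,y)$ explicitly. We write $f'(v)$ for the linearization of $f$ in the
direction $v$, and $f\simeq\tilde f$ if $f-\tilde f$ is a divergence.

A \emph{local functional} is $C=\int c$, where $c$ is a differential function
and boundary terms are discarded. Its functional derivative
$u=\delta C/\delta\xi$ is an $A$-valued differential function, and $u'$ is
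formally self-adjoint. Differentiating $c[t\xi]$ in $t$ and integrating by
parts gives the homotopy formula
\begin{equation}\label{eq:hom}
 c\simeq c[0]+\int_0^1\la\xi,u[t\xi]\ra\,dt .
\end{equation}
The same computation applies to a subset of the fields. If the functional
derivatives with respect to these fields vanish, then setting them to zero
changes $c$ only by a divergence.

By~\eqref{eq:cyc}, $C$ is a Casimir if and only if
\begin{equation}\label{eq:cas}
 [u,\xi]=0
\end{equation}
for all fields $\xi$. Linearizing this identity gives
\begin{equation}\label{eq:lin}
 [u'(v),\xi]+[u,v]=0 .
\end{equation}
Pair~\eqref{eq:lin} with $\alpha$ and integrate. Using~\eqref{eq:cyc} and the
self-adjointness of $u'$, we obtain
\begin{equation}\label{eq:equi}
 u'([\alpha,\xi])=[\alpha,u].
\end{equation}

We call $f$ a \emph{scalar} if $f'([\alpha_0,\xi])=[\alpha_0,f]$ for every
real-valued $\alpha_0$. The group of finite jets of area-preserving maps is
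connected, so this is equivalent to $f[\xi\circ\varphi]=f[\xi]\circ\varphi$ for
every area- and orientation-preserving $\varphi$. For a semidirect extension,
\eqref{eq:equi} says that $u$ is a scalar. By~\eqref{eq:hom} we may then take
the density $c$ of a Casimir to be a scalar, and we always do so.

An \emph{advected scalar} is a differential function $I$ such that
\begin{equation}\label{eq:adv}
 I'([\alpha,\xi])=[\alpha_0,I]
\end{equation}
for every $A$-valued $\alpha$, where $\alpha_0$ is the $e^0$-component of
$\alpha$. It is carried by the flow whatever the Hamiltonian. In the solvable
case $\alpha_0=0$, so $I$ is conserved pointwise, and we allow it to depend
explicitly on $(x,y)$. The right-hand side of~\eqref{eq:adv} is a divergence,
so $\int I$ is a Casimir. Each $\eta^i$ is an advected scalar, and so are
functions and brackets of advected scalars.

\subsection{Direct Sum}

If the matrices $W^{(\nu)}$ have real eigenvalues, the extension is a direct
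sum of semidirect blocks and at most one solvable block~\cite{TM}. We check
that local Casimirs split accordingly. Let $\xi_2$ be the fields of one
semidirect block, and let $u_1$ be the components of $u$ in the other blocks.
In~\eqref{eq:equi}, take $\alpha$ to be $-y$ times the unit of that block. This
gives $u_1'(\pd_x\xi_2)=0$. If $u_1$ involves no derivatives of $\xi_2$ beyond
order $k$, the coefficients of the derivatives of order $k+1$ in this identity
show that it involves none of order $k$. Hence $u_1$ is independent of $\xi_2$.
By the remark after~\eqref{eq:hom}, $c-c|_{\xi_2=0}$ is then a density in
$\xi_2$ alone, up to a divergence. From now on we consider a single block.

\section{Casimir Invariants without Derivatives}\label{sec:free}

In this section the density is a function $\Cas(\xi)$, as in~\cite{TM}. We
show that it is determined by its gradient on the subspace $\zeta=0$, and we
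find which gradients occur.

\subsection{Solution of the Casimir Problem}

Suppose that the extension is semidirect, and let $U:M\to A$ be the gradient of
$\Cas$. Since $\xi_x$ and $\xi_y$ are arbitrary, \eqref{eq:cas} reads
\begin{equation}\label{eq:U}
 U'(m)\,m'=U'(m')\,m,\qquad m,m'\in M .
\end{equation}
Pairing with $a\in A$ shows that the Hessian of $\Cas$ satisfies
$H(m,am')=H(am,m')$, which is the Casimir condition of~\cite{TM}. It says that
$U'(am)=aU'(m)$. Differentiating further and using symmetry, we see that every
derivative of $U$ is $A$-linear in each of its arguments.

The annihilator of $\nn M$ in $A$ is $Z$, so
$M=\sum_i\R m_i\oplus\nn M$. Since $\nn$ is nilpotent, iterating this equality
gives $\nn M=\sum_i\nn m_i$. We may therefore write
\begin{equation}\label{eq:hat}
 \xi=\sum_{i=1}^r\hx^i m_i,\qquad \hx^i=\eta^i+\nu^i,\qquad \nu^i\in\nn,
\end{equation}
with the $\nu^i$ linear in $\zeta$. They need not be unique. Following
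Weil~\cite{Weil}, we extend a smooth function $F$ on $\R^r$, with values in $A$
or $M$, to $A^r$ by the finite Taylor series
\begin{equation}\label{eq:weil}
 F(\hx)=\sum_{|\tau|\le n}\frac{\nu^\tau}{\tau!}\,\pd^\tau F(\eta).
\end{equation}
Its differential in the direction $b\in A^r$ is $\sum_ib^i(\pd_iF)(\hx)$.

Let $G(\eta)$ be the restriction of $U$ to $\zeta=0$. By $A$-linearity and
$\nn^{n+1}=0$, the derivative of order $n+1$ of $U$ in the direction
$\sum_i\nu^im_i$ vanishes everywhere. Taylor's formula is thus exact, and
$A$-linearity turns it into $U(\xi)=G(\hx)$. Moreover, \eqref{eq:U} implies
\begin{equation}\label{eq:G}
 (\pd_iG)\,m_j=(\pd_jG)\,m_i,\qquad 1\le i,j\le r .
\end{equation}
Equivalently, the one-form $\sum_i\la m_i,aG\ra\,d\eta^i$ is closed for every
$a\in A$.

Conversely, let $G$ solve~\eqref{eq:G}. Then there is an $F:\R^r\to M$ with
$\pd_iF=Gm_i$. The function $\la F(\hx),1\ra$ on $A^r$ has differential
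$b\mapsto\la\sum_ib^im_i,G(\hx)\ra$, which vanishes when $\sum_ib^im_i=0$. It
is therefore a function $\Cas$ of $\xi$ alone, with gradient $U(\xi)=G(\hx)$.
For $m=\sum_ib^im_i$ and $m'=\sum_j\tilde b^jm_j$ we have
\[
 U'(m)\,m'=\sum_{i,j}b^i\tilde b^j(\pd_iG)(\hx)\,m_j ,
\]
which is symmetric by~\eqref{eq:G}. So~\eqref{eq:U} holds.

Finally, the Hessian condition is trivial for $a=1$. The Casimirs of the
solvable extension are thus those of the semidirect one that do not involve
$\xi^0$. Since $\pd\Cas/\pd\xi^0$ is the $e^0$-component of $G(\eta)$, we have
proved the following.

\begin{theorem}\label{thm:free}
The smooth Casimir densities without derivatives of a semidirect extension are
exactly the functions
\begin{equation}\label{eq:formula}
 \Cas(\xi)=\sum_{|\tau|\le n}\frac1{\tau!}\,
 \bigl\la\pd^\tau F(\eta),\nu^\tau\bigr\ra,\qquad \pd_iF=Gm_i,
\end{equation}
where $G:\R^r\to A$ is any smooth solution of~\eqref{eq:G}. The function $G$ is
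the gradient of $\Cas$ at $\zeta=0$, and it determines $\Cas$ up to a constant.
The densities of the solvable extension are those for which $G$ takes values in
$\nn$.
\end{theorem}

\subsection{Examples}

We recover the nonsingular case, and then give two examples that lie outside
the method of~\cite{TM}.

\subsubsection{Nonsingular $g$}\label{sec:nonsing}

Here $r=1$ and~\eqref{eq:G} is empty. The map $\hx\mapsto\hx e_n$ is an
isomorphism from $A$ to $M$. The Casimir densities are the sums of components
of $f(\hx)$, with an arbitrary real function $f$ for each component. These are
the $n+1$ families of~\cite{TM}. For CRMHD we have $\xi=(\omega,v,p,\psi)$ and
$e^1e^2=-\beta e^3$, so that
\[
 \hx=\psi-\frac p\beta e^1-\frac v\beta e^2+\omega e^3,\qquad
 f(\hx)=f-\frac{pf'}\beta e^1-\frac{vf'}\beta e^2
 +\Bigl(\omega f'-\frac{pv}\beta f''\Bigr)e^3 ,
\]
where $f$ and its derivatives are evaluated at $\psi$.

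\subsubsection{An Indecomposable Singular Extension}

Thiffeault and Morrison found at low order that their conditions for singular
$g$ fail only for direct sums. They noted that they had no general proof
\cite[Section~5.4.2]{TM}. The statement is false for $n=5$.

Let $\nn$ have the basis $s,t,s^2,st,t^2$, with all cubic monomials zero. Then
$Z=\nn^2$. This algebra is not a direct sum: each summand would contain an
element outside $\nn^2$, and the product of two such elements is nonzero. Write
$G=fs+ht$ modulo $Z$. Taking $a=s$ and $a=t$ after~\eqref{eq:G}, we find that
\[
 f\,d\eta^1+h\,d\eta^2\qquad\text{and}\qquad f\,d\eta^2+h\,d\eta^3
\]
are closed. The first gives $\pd_3f=\pd_3h=0$ and $\pd_2f=\pd_1h$. The second
gives $\pd_1f=\pd_1h=0$ and $\pd_3f=\pd_2h$. So $f$ and $h$ are constant, and
the gradient of every Casimir density is constant modulo $Z$.

Now take any real triangular basis. We have $e^n\in Z=\nn^2$, so $g\neq0$. A
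nonzero vector $v$ in the range of $g$ satisfies $gv\ne0$, so it is not in $Z$.
If the conditions of~\cite{TM} held, their method would give a Casimir whose
gradient on the $\xi^n$-axis is an arbitrary function of $\xi^n$ times $v$.
Hence the conditions fail in every such basis.

\subsubsection{Arbitrary First-order Systems}\label{sec:univ}

One might hope to solve~\eqref{eq:G} once and for all in terms of arbitrary
functions. However, it contains every homogeneous first-order linear system
with constant coefficients. Such a system for $\phi:\R^r\to\R^q$ says that the
Jacobian matrix of $\phi$ lies in a given linear space of matrices. Let the
matrices $L^k$ be a basis of that space. Let $\nn$ have the basis
$a^k,b^l,d^i$, with the only nonzero products
$a^kb^l=\sum_iL^k_{li}d^i$. Put $\zeta^k=\la\xi,a^k\ra$ and
$\eta^i=\la\xi,d^i\ra$.

For the density $\sum_k\zeta^kf_k(\eta)$, condition~\eqref{eq:cas} reads
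$\sum_{k,i}L^k_{li}[f_k,\eta^i]=0$ for each $l$. This holds exactly when
$\sum_kf_kL^k$ is a Jacobian matrix. For the Cauchy--Riemann system, for
instance, the $f_k$ are the real and imaginary parts of an entire function.

\section{Casimir Invariants with Derivatives}\label{sec:der}

We now let $c$ be the density of an arbitrary local Casimir. In
Section~\ref{sec:scale} we separate a part without derivatives. In
Sections~\ref{sec:reg} and~\ref{sec:gen} we identify the remainder, and in
Section~\ref{sec:sharp} we show that the general result is sharp.

\subsection{Rescaling}\label{sec:scale}

Form $c_t$ and $u_t$ from $c$ and $u$ by replacing each $\xi_J$ with
$t^{|J|}\xi_J$. Then $u_t$ is the functional derivative of $\int c_t$. Applying
\eqref{eq:cas} to the field $\xi(tx,ty)$ gives $[u_t,\xi]=0$ for $t\neq0$, and
by continuity for $t=0$. Thus every $c_t$ is a Casimir density. In particular,
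\[
 \Cas=c_0
\]
is one of the functions~\eqref{eq:formula}, and its gradient is $u_0$.

\subsection{Regular Extensions}\label{sec:reg}

For $m\in M$, let $g_m(a,b)=\la m,ab\ra$, a symmetric form on $\nn$. We call
the extension \emph{regular} if some $g_m$ has null space exactly $Z$. The same
is then true for an open dense set of $m$. An extension with nonsingular $g$ is
regular, with $m=e_n$.

Assume regularity, and let $\bar u$ be the class of $u$ modulo $Z$. We claim
that $\bar u$ contains no derivatives. Suppose that it contains none beyond
order $k\ge1$, fix $\lambda$, and put
\[
 \pi=\sum_{|J|=k}p^J\frac{\pd\bar u}{\pd\xi^\lambda_J},\qquad p\in\R^2 .
\]
Pair~\eqref{eq:lin} with $a\in\nn$. Since $aZ=0$, the result involves only
$\bar u$. Its terms with $k+1$ derivatives of $v$ give
\[
 \la m,a\pi\ra=0\quad\text{for all }a\in\nn,\qquad m=p_1\xi_y-p_2\xi_x .
\]
For a dense set of jets and of vectors $p$, the element $m$ is nonzero on $Z$
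and $g_m$ has null space $Z$. Taking $a\in Z$ shows that $\pi$ has no
$e^0$-component, and then $\pi=0$ modulo $Z$. By continuity this holds
everywhere, so $\bar u$ contains no derivatives of order $k$. The claim follows
by induction.

It follows that $u-u_0$ takes values in $Z$. In other words, the functional
derivative of $\int(c-\Cas)$ with respect to $\zeta$ vanishes. Hence
$c\simeq\Cas+I$, where $I=(c-\Cas)|_{\zeta=0}$ is a differential function of
$\eta$ alone. In the semidirect case $I$ is a scalar. Since
$\delta_\alpha\eta=[\alpha_0,\eta]$, it is advected in both cases.

Suppose that the extension is semidirect and $r=1$. Where $\nabla\eta\ne0$ we
can take $\eta$ as one of two canonical coordinates, so the scalar $I$ depends
only on the value of $\eta$. By continuity this is true everywhere. But $I$
vanishes when the derivatives of $\eta$ do, so $I=0$. If instead $r\ge2$, let
$\mathrm{ad}=[\eta^1,\,\cdot\,]$. Then $(\mathrm{ad}^k\eta^2)^2$ is an advected
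scalar, and the functional derivative of its integral with respect to $\eta^2$
is $2(-1)^k\mathrm{ad}^{2k}\eta^2$. This does not require regularity. We
summarize.

\begin{theorem}\label{thm:reg}
For a regular extension, the local Casimirs are exactly the integrals of
$\Cas+I$. Here $\Cas$ is given by~\eqref{eq:formula}, and $I$ is a differential
function of $\eta$ alone, arbitrary in the solvable case and a scalar in the
semidirect case.

For any semidirect extension, the densities~\eqref{eq:formula} give all the
local Casimirs if and only if $g$ is nonsingular. If $g$ is singular, there are
Casimirs of arbitrarily high differential order.
\end{theorem}

\subsection{General Extensions}\label{sec:gen}

Without regularity, $\bar u$ can contain derivatives
(Section~\ref{sec:five}), and a different argument is needed. We first show
that $u-u_0$ belongs to a family of solutions of~\eqref{eq:cas} that depends on
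an arbitrary function of position. We then use this family to build an advected
scalar.

\subsubsection{A Family of Null Vectors}

Condition~\eqref{eq:cas} says that $du\wedge d\xi=0$. It makes no reference to
the area form, so it is preserved by every vector field $X$. Taking the Lie
derivative of $du_t\wedge d\xi=0$ gives
\[
 [X\cdot\nabla u_t,\xi]+[u_t,X\cdot\nabla\xi]=0 .
\]
Subtract this from~\eqref{eq:lin}, written for $u_t$ with $v=X\cdot\nabla\xi$.
The result is
\[
 [P_t(X),\xi]=0,\qquad P_t(X)=u_t'(X\cdot\nabla\xi)-X\cdot\nabla u_t .
\]
Here $P_t$ is a linear differential operator in $X$. Its coefficients are
smooth in $t$, and $P_0=0$ by the chain rule. So $Q=\int_0^1P_t\,dt/t$ is also
a differential operator with smooth coefficients, and $[Q(X),\xi]=0$. For the
dilation field $X_0=(x,y)$ we have
\[
 P_t(X_0)=\sum_{\lambda,J}|J|\,\xi^\lambda_J\frac{\pd u_t}{\pd\xi^\lambda_J}
 =t\,\frac{\pd u_t}{\pd t},
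\]
and therefore $Q(X_0)=u-u_0$.

In the solvable case put $\Pi(h)=Q(hX_0)$. In the semidirect case,
\eqref{eq:equi} shows that $Q(X)=0$ when $X$ is divergence-free, and we put
$\Pi(h)=Q(X)$ for any $X$ with $\nabla\cdot X=2h$. This is a differential
operator in $h$, since at $(x_0,y_0)$ we may use $X=(2\int_{x_0}^xh\,dx,0)$.
Because $u_t$ is then a scalar, $\Pi(h)$ is a scalar built from $\xi$ and $h$.
In both cases $[\Pi(h),\xi]=0$, so by~\eqref{eq:cyc}
\begin{equation}\label{eq:Pi}
 u-u_0=\Pi(1),\qquad \int\la[\alpha,\xi],\Pi(h)\ra=0
\end{equation}
for all $h$ and all compactly supported $\alpha$.

\subsubsection{Construction of the Advected Scalar}

Let $\F$ be the field generated by the entries of $W$. A \emph{jet} is a
position together with values for all the $\xi^\lambda_J$. We call it
\emph{generic} if these values are algebraically independent over $\F$. Since
$\F$ is countable, almost every jet is generic. A neighborhood of a jet
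restricts only finitely many coordinates. We need the following lemma, which is
proved in Appendix~\ref{app:descent}.

\begin{lemma}\label{lem:descent}
Let $w$ be a set of fields depending on $z=(z^1,z^2)$, with total derivatives
$D_1,D_2$. Let $L$ be a matrix of linear differential operators whose
coefficients are rational functions of the $w_J$ over $\F$. Let $\sigma$ be a
jet at which the $w_J$ are algebraically independent over $\F$. Suppose that
the jet coordinates are exhausted by increasing finite sets $\cX_k$, on each of
which the variations $\delta_\alpha w=L\alpha$, $\alpha=\alpha(z)$, act as
vector fields spanning an involutive distribution.

Let $c$ be a differential function of $z$ and $w$, defined near $\sigma$.
Suppose that the functional derivative of $\int c$ is $\Pi(1)$, where $\Pi$ is
a differential operator whose formal adjoint satisfies $\Pi^*L=0$. Then near
$\sigma$ we have $c=I+D_1b_2-D_2b_1$ for some differential functions
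$I,b_1,b_2$, with $\delta_\alpha I=0$ for all $\alpha$.
\end{lemma}

In the solvable case take $z=(x,y)$, $w=\xi$ and $L\alpha=[\alpha,\xi]$. Let
$\cX_k$ consist of $z$ and the $\xi^\lambda_J$ with $|J|\le k+\lambda$. By the
triangular form, $\delta_\alpha\xi^\lambda$ involves only first derivatives of
the $\xi^\mu$ with $\mu>\lambda$, so $\delta_\alpha$ acts on $\cX_k$. The
distribution is involutive because
$[\delta_\alpha,\delta_\beta]=\delta_{[\beta,\alpha]}$. By~\eqref{eq:Pi} the
lemma applies to $c-\Cas$, and it yields an advected scalar.

In the semidirect case Theorem~\ref{thm:reg} covers $r=1$, so let $r\ge2$. At a
generic jet we can use two of the fields as independent variables. Put
\[
 z=(\xi^{n-1},\xi^n),\qquad \rho=\frac1{[z^1,z^2]},\qquad
 w=(\xi^0,\dots,\xi^{n-2},\rho).
\]
Then $dx\wedge dy=\rho\,dz^1\wedge dz^2$, and
$[f,h]=\rho^{-1}(D_1f\,D_2h-D_2f\,D_1h)$. Every function of $z$ and of the
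$z$-derivatives $w_J$ is a scalar. Conversely, every scalar is such a function,
as one sees by evaluating it in the canonical coordinates $z^1$ and
$\int\rho\,dz^2$. This applies to $c-\Cas$ and to the coefficients of $\Pi$.
The $w_J$ are independent rational functions of the $\xi^\lambda_J$, so they
are algebraically independent at a generic jet.

Let $L\alpha$ be the variation $[\alpha,\xi]$ for $\nn$-valued $\alpha$. It
leaves $z$ and $\rho$ unchanged. Let $\cX_k$ consist of $z$, the
$z$-derivatives of $\xi^\lambda$ of order at most $k+\lambda$, and those of
$\rho$ of order at most $k+n$. As before, the $\delta_\alpha$ act on $\cX_k$
and span an involutive distribution.

Now consider the density $\rho(c-\Cas)$ in the variables $z$. Its functional
derivative with respect to $\xi^\lambda$, $\lambda\le n-2$, is the
corresponding component of $\rho\,\Pi(1)$. We take those components of
$\rho\,\Pi$ as the operator in the lemma. For its $\rho$-component we take
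multiplication by the functional derivative with respect to $\rho$. The
$\rho$-component of $L$ is zero, so the adjoint condition follows
from~\eqref{eq:Pi}. Dividing the conclusion of the lemma by $\rho$, we obtain
\[
 c-\Cas=I+[b_2,z^2]-[z^1,b_1].
\]
The last two terms are divergences in $(x,y)$. The function $I$ is a scalar,
and $\delta_\alpha I=0$ for $\nn$-valued $\alpha$, so $I$ is advected. This
proves our main result.

\begin{theorem}\label{thm:gen}
Let $c$ be the density of a local Casimir of any solvable or semidirect
extension, and let $\Cas$ be obtained from $c$ by setting all derivatives to
zero. Then $\Cas$ is given by~\eqref{eq:formula}, and in a neighborhood of each
generic jet
\begin{equation}\label{eq:main}
 c\simeq\Cas+I ,
\end{equation}
where $I$ is an advected scalar. Conversely, every density of the
form~\eqref{eq:main} satisfies the Casimir condition where it is defined.
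\end{theorem}

The advected scalars that occur are first integrals of the distributions on the
$\cX_k$. At each order, finding them is a finite-dimensional problem.

\subsection{Failure of a Global Decomposition}\label{sec:sharp}

It is natural to ask whether~\eqref{eq:main} always holds with $I$ smooth on
all jets, as it does for regular extensions. We now show that it does not.

Let $B=\R[\epsilon]/(\epsilon^3)$ and $A=B\oplus Bv_1\oplus Bv_2\oplus Bv_3$,
with $v_iv_j=0$. The socle is spanned by the $\epsilon^2v_i$. Define
$B$-valued fields
\[
 \phi_i=\eta_i+\epsilon\,\zeta_i+\epsilon^2\chi_i,\qquad
 \eta_i=\la\xi,\epsilon^2v_i\ra,\quad \zeta_i=\la\xi,\epsilon v_i\ra,\quad
 \chi_i=\la\xi,v_i\ra .
\]
They obey $\delta_\alpha\phi_i=[\bar\alpha,\phi_i]$, where $\bar\alpha$ is the
$B$-component of $\alpha$. So the coefficient $c$ of $\epsilon^2$ in
$\phi_1[\phi_2,\phi_3]$ is a Casimir density, and
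\begin{equation}\label{eq:dz}
 \delta C/\delta\zeta_1=[\zeta_2,\eta_3]+[\eta_2,\zeta_3].
\end{equation}

Suppose that $c$ is, up to a divergence, the sum of a density without
derivatives and an advected scalar $I$ that is smooth near the zero jet. Expand
$I$ in a Taylor series there, and keep the part $I_3$ that is cubic and has two
derivatives in all. By homogeneity, $I_3$ is advected and has the same
functional derivative as $c$. Invariance under linear area-preserving maps
gives
\[
 I_3=\sum_\lambda\xi^\lambda B_\lambda,
\]
where each $B_\lambda$ has the form $\sum b_{\mu\nu}[\xi^\mu,\xi^\nu]$ with $b$
constant and antisymmetric.

Take $\alpha=fa$, with $f$ real and $a\in\nn$. The terms of $\delta_\alpha I_3$
that contain an undifferentiated field give $\delta_\alpha B_\lambda=0$. Regard
$b$ as an element of $A\otimes A$, and put $b'=(a\otimes1)b$. Then
\[
 \delta_\alpha B_\lambda=2\sum_{\mu,\nu}b'_{\mu\nu}\,[[f,\xi^\mu],\xi^\nu].
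\]
The coefficient of $f_y\xi^\mu_{xx}\xi^\nu_y$ shows that $b'=0$. This holds for
all $a\in\nn$, so by antisymmetry $b\in Z\otimes Z$. Thus each $B_\lambda$
involves only the $\eta_i$, and so does the functional derivative of
$\int I_3$ with respect to $\zeta_1$. This contradicts~\eqref{eq:dz}.

\section{Completeness for Nonsingular $g$}\label{sec:orb}

So far the Casimirs have been local. For a semidirect extension with
nonsingular $g$, we now describe all invariants of generic states on a closed
connected oriented surface $\Sigma$ with an area form. We first localize the
densities of Section~\ref{sec:nonsing}, and then show that the resulting
invariants separate orbits.

\subsection{Casimirs on Families of Contours}

We use the variable $\hx=\psi+\nu$, where $\psi=\xi^n$ and $\nu$ is
$\nn$-valued. In it the variations are $\delta_\alpha\hx=[\alpha,\hx]$. For
$\nn$-valued $\alpha$ the series $\exp\delta_\alpha$ is finite. These maps
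generate a group $N$ that leaves $\psi$ unchanged. The coadjoint orbits are the
orbits of the semidirect product of $N$ with the group of Hamiltonian
diffeomorphisms.

Assume that $\psi$ is a \emph{simple Morse function}: its critical points are
nondegenerate and its critical values are distinct. This is an open and dense
condition. A \emph{contour} is a connected component of a level set of $\psi$.
The contours form a graph, the Reeb graph, on which $\psi$ is a function. Each
open edge corresponds to an annulus $S\subset\Sigma$ filled by regular
contours. For a smooth real function $f$ such that $f'$ has compact support in
the interval $\psi(S)$, put
\begin{equation}\label{eq:CS}
 C_{S,f}(\xi)=\int_Sf(\hx)\ \in A .
\end{equation}
The variation of the integrand is $[\alpha,f(\hx)]$. Since $df(\hx)$ has
compact support in $S$, Stokes' theorem shows that $C_{S,f}$ is invariant under
$N$. Under a Hamiltonian diffeomorphism it is carried along with~$S$.

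\subsection{Separation of Orbits}

The \emph{period} of a function over a regular contour is its integral with
respect to time along the Hamiltonian flow of $\psi$. We need a fact of a
familiar kind from the theory of systems with one degree of freedom. A proof is
included in Appendix~\ref{app:period}.

\begin{lemma}\label{lem:period}
Let $\psi$ be a simple Morse function on $\Sigma$. If all periods of a smooth
function $h$ vanish, then $h=[\beta,\psi]$ for some smooth function $\beta$ on
$\Sigma$.
\end{lemma}

Let $\hx_1$ and $\hx_2$ have the same $\psi$ and the same values of all the
$C_{S,f}$. Suppose that $h=\hx_2-\hx_1$ takes values in $\nn^k$, as it does for
$k=1$. By~\eqref{eq:weil},
\[
 f(\hx_2)-f(\hx_1)\equiv f'(\psi)\,h \pmod{\nn^{k+1}} .
\]
Hence $\int_Sf'(\psi)h\in\nn^{k+1}$. Since $f'$ is an arbitrary test function,
all periods of $h$ vanish modulo $\nn^{k+1}$. Applying Lemma~\ref{lem:period}
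to each component, we find an $\nn^k$-valued $\alpha$ with
$[\alpha,\psi]\equiv h$. Then
\[
 (\exp\delta_\alpha)\,\hx_1\equiv\hx_1+[\alpha,\psi]\equiv\hx_2
 \pmod{\nn^{k+1}} .
\]
Replacing $\hx_1$ by $(\exp\delta_\alpha)\hx_1$ does not change the $C_{S,f}$.
After at most $n$ such steps the two states coincide, so they lie on one orbit
of $N$.

It remains to match the functions $\psi$. Izosimov, Khesin and Mousavi
\cite{IKM} (see also~\cite[Theorem~A]{IK}) proved that two simple Morse
functions on $\Sigma$ are related by a symplectic diffeomorphism if and only if
their Reeb graphs are isomorphic by a map preserving the function and the
measure induced by area. That measure is determined by the $e^0$-components of
the $C_{S,f}$. On the sphere every symplectic diffeomorphism is Hamiltonian.
Moreover, the graph is then a tree whose vertices carry distinct values, so an
isomorphism is unique if it exists. We obtain the following.

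\begin{theorem}\label{thm:orb}
Consider a semidirect extension with nonsingular $g$, and two states
$\xi_1,\xi_2$ for which $\psi_1,\psi_2$ are simple Morse functions. They lie on
the same coadjoint orbit if and only if there is a Hamiltonian diffeomorphism
$\varphi$ with $\psi_2=\psi_1\circ\varphi$ and
$C_{S,f}(\xi_2)=C_{\varphi(S),f}(\xi_1)$ for all $S$ and $f$.

On the sphere, they lie on the same orbit if and only if there is an
isomorphism of their Reeb graphs, preserving $\psi$, under which the
invariants~\eqref{eq:CS} agree.
\end{theorem}

For CRMHD on the sphere, the only invariants of a generic state are thus the
Reeb graph of the flux and the four families of Section~\ref{sec:nonsing},
taken annulus by annulus. The same holds for low-beta reduced MHD, with the two
families $f(\psi)$ and $\omega f'(\psi)$.

\section{Casimir Invariants for Low-order Extensions}\label{sec:low}

We now apply the results to the normal forms of~\cite{TM}, and show that new
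behavior begins at the next order.

\subsection{$n\le4$}

Every extension of order at most four is regular. This is clear if $r=1$. If
$r\ge2$, then $\nn/Z$ has dimension at most two, and the $g_m$ induce on it a
linear space of symmetric forms with no common null vector. Such a space
contains a nonsingular form, because the sum of two nonproportional symmetric
$2\times2$ matrices of rank one is nonsingular.

Theorem~\ref{thm:reg} therefore gives all the local Casimirs. One adds to the
densities without derivatives the functions $I$ of the fields $\eta$, which are
listed for $n=4$ in Table~\ref{tab:four}. In the semidirect case with $r\ge2$,
the change of variables in Section~\ref{sec:gen} shows that $I$ is a function
of the $\eta^i$ and their iterated brackets wherever $[\eta^1,\eta^2]\neq0$.

\begin{table}[ht]
\centering
\caption{The fields $\eta$ for the normal forms of order $n=4$, with cases and
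fields numbered as in~\cite{TM}. The last column gives a Casimir density with
derivatives for the semidirect extension, when one exists.}
\label{tab:four}
\medskip
\begin{tabular}{lll}\hline
Case & Fields $\eta$ & Invariant\\ \hline
1b, 3d, 4b & $\xi^4$ & none\\
2, 4a & $\xi^3,\xi^4$ & $[\xi^3,\xi^4]^2$\\
3b, 3c & $\xi^2,\xi^4$ & $[\xi^2,\xi^4]^2$\\
3a & $\xi^2,\xi^3,\xi^4$ & $\xi^2[\xi^3,\xi^4]$\\
1a & $\xi^1,\xi^2,\xi^3,\xi^4$ & $\xi^1[\xi^2,\xi^3]$\\ \hline
\end{tabular}
\end{table}

\subsection{$n=5$}\label{sec:five}

Let the only nonzero products in $\nn$ be $e^1e^2=e^4$ and $e^1e^3=e^5$. The
socle is spanned by $e^4$ and $e^5$, and the extension is not regular. Put
$q=[\xi^4,\xi^5]$ and
\[
 I=q\bigl([\xi^2,\xi^5]+[\xi^4,\xi^3]\bigr)+\xi^2[\xi^5,q]+\xi^3[q,\xi^4].
\]
For $\nn$-valued $\alpha$ we have $\delta_\alpha\xi^2=[\alpha_1,\xi^4]$ and
$\delta_\alpha\xi^3=[\alpha_1,\xi^5]$. By the Jacobi identity,
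\[
 \delta_\alpha I=[\alpha_1,q][\xi^4,\xi^5]+[\alpha_1,\xi^4][\xi^5,q]
 +[\alpha_1,\xi^5][q,\xi^4],
\]
which vanishes by the Pl\"ucker identity for four vectors in the plane. Since
$I$ is a scalar, it is advected. The functional derivative of $\int I$ with
respect to $\xi^2$ is $2[\xi^5,q]$, which contains derivatives. So regularity
cannot be omitted from the first part of Theorem~\ref{thm:reg}, and five is the
lowest order at which its conclusion fails.

\section{Discussion}\label{sec:disc}

We have described the local Casimirs of solvable and semidirect extensions of
every order. Those without derivatives are Taylor extensions of the solutions
of a first-order system in the socle variables. Near generic jets, all the
others come from advected scalars. For semidirect extensions the matrix $g$
of~\cite{TM} gives the exact dividing line: it is nonsingular precisely when
derivatives produce nothing new, and in that case the localized Casimirs
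determine the generic orbits on the sphere.

Some questions remain. We have assumed that the blocks are triangular over the
reals, and we have not treated boundaries. For an extension that is not
regular, we have characterized the advected scalars as first integrals but have
no closed formula for them.

Nonlocal invariants for singular $g$ appear to be much harder. In
Section~\ref{sec:univ}, let the $L^k$ span the antisymmetric $3\times3$
matrices. The equation $[\alpha,\xi]=0$ for $\alpha=\sum_kf_ka^k$ then includes
$f_x\times\eta_y=f_y\times\eta_x$. This is the equation for the rotation field
of an infinitesimal bending of the surface $\eta:\Sigma\to\R^3$. An analogue of
Theorem~\ref{thm:orb} for all extensions would therefore have to take account
of the rigidity of surfaces.

\appendix

\section{Proof of Lemma~\ref{lem:descent}}\label{app:descent}

We use the method of descent equations, familiar from gauge
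theory~\cite{BBH}. The point is to show that the descent meets no obstruction.

Let $\cO$ be the ring of germs at $\sigma$ of differential functions of $z$ and
$w$. By genericity it contains the field $K$ of rational functions of the $w_J$
over $\F$. Let $\cG$ be the free $\cO$-module generated by symbols for the
components of $\alpha$ and all their derivatives. Let $\cQ\subset\cG$ be
spanned by the components of all the $D_JL\alpha$. The total derivatives act on
both modules. Since $\cQ$ is spanned by vectors with entries in $K$, it is a
direct summand of $\cG$. Tensor products below are over $\cO$.

The distribution on $\cX_k$ is the column space of a matrix over $K$. Each
minor is either identically zero or nonzero at $\sigma$. So the distribution
has constant rank near $\sigma$, and it is tangent to a foliation. Restricting
a differential form to the leaves amounts to substituting $D_JL\alpha$ for
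$dw_J$ and zero for $dz$. The germs of $q$-forms along the leaves, for all $k$
together, are thus the elements of $\bigwedge^q\cQ\subset\cG^{\otimes q}$.

Let $\delta$ be the exterior derivative along the leaves. It commutes with the
$D_i$, because they commute with the exterior derivative in the variables $w_J$
and with the substitution. By the Poincar\'e lemma with parameters, a
$\delta$-closed form of positive degree is $\delta$-exact.

For an $\cO$-module $Y$ on which the total derivatives act, write
\[
 d\kappa=(D_1\kappa,D_2\kappa),\qquad d(j_1,j_2)=D_1j_2-D_2j_1 .
\]
Then the sequence
\begin{equation}\label{eq:kos}
 0\longrightarrow Y\otimes\cG\xrightarrow{\ d\ }(Y\otimes\cG)^2
 \xrightarrow{\ d\ }Y\otimes\cG
\end{equation}
is exact. To see this, identify $Y\otimes\cG$ with polynomials in $p_1,p_2$
with coefficients in a sum of copies of $Y$. The operator $D_i$ is
multiplication by $p_i$ plus a term that preserves the degree. If $d\kappa=0$,
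the leading part of $\kappa$ is annihilated by $p_1$, so $\kappa=0$. If $dj=0$,
the leading parts satisfy $p_1j_2=p_2j_1$, so they equal $p_1\kappa$ and
$p_2\kappa$ for some $\kappa$. Subtracting $d\kappa$ lowers the degree, and
induction completes the argument.

We claim that if $\gamma\in(\bigwedge^2\cQ)^2$ and $d\gamma=0$, then
$\gamma=d\kappa$ with $\kappa\in\bigwedge^2\cQ$. By~\eqref{eq:kos} with
$Y=\cG$, there is a unique $\kappa\in\cG\otimes\cG$ with $d\kappa=\gamma$. By
uniqueness it is antisymmetric. Its image in $(\cG/\cQ)\otimes\cG$ is
$d$-closed, so it vanishes by~\eqref{eq:kos} with $Y=\cG/\cQ$. Thus $\kappa$
lies in $\cQ\otimes\cG$, and by antisymmetry in $\cG\otimes\cQ$. Since $\cQ$ is
a direct summand, $\kappa\in\cQ\otimes\cQ$, which proves the claim.

We can now carry out the descent. Integrating by parts, the differential of $c$
in the variables $w_J$ equals $\Pi(1)\cdot dw$, and hence $\Pi^*(dw)$, up to
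total derivatives of one-forms. On the leaves $\Pi^*(dw)$ becomes
$\Pi^*L\alpha=0$. Therefore
\[
 \delta c=dj,\qquad j\in\cQ^2 .
\]
Then $d\,\delta j=\delta\delta c=0$, so the claim gives $\delta j=d\kappa$ with
$\kappa\in\bigwedge^2\cQ$. Next $d\,\delta\kappa=\delta\delta j=0$. By
\eqref{eq:kos} with $Y=\cG\otimes\cG$, this implies $\delta\kappa=0$. The
Poincar\'e lemma gives $\kappa=\delta\lambda$ with $\lambda\in\cQ$. Then
$\delta(j-d\lambda)=0$, so $j-d\lambda=\delta b$ with $b\in\cO^2$. Finally,
\[
 \delta(c-db)=dj-d(j-d\lambda)=0 ,
\]
and $I=c-db$ is the required function. \qed

\section{Proof of Lemma~\ref{lem:period}}\label{app:period}

Let $\mu$ be the area form. The equation to be solved is
$h\mu=d\beta\wedge d\psi$, and it prescribes the derivative of $\beta$ along
the flow of $\psi$. It is enough to solve it near each contour, on a
neighborhood made of whole contours. Indeed, bump functions of $\psi$ on such
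neighborhoods give a partition of unity that is constant on contours. Its
members commute with $\psi$, so it glues the solutions. Near a regular contour
we integrate along the flow from a transversal. The result is single-valued
because the periods vanish.

Near a critical point, subtract the critical value and use Morse coordinates
$(x,y)$. Colin de Verdi\`ere and Vey~\cite{CV} proved that every smooth
two-form, and in particular $h\mu$, can be written there as
\[
 \chi(\psi)\,dx\wedge dy+d\beta\wedge d\psi
\]
with $\chi$ and $\beta$ smooth. At an extremum the period of $h$ is a nonzero
multiple of $\chi(\psi)$. So $\chi(\psi)=0$, and $\beta$ is a solution.

At a saddle $\psi=xy$, and the critical contour is a figure eight. Changing the
sign of $\psi$ if necessary, we may assume that each small level $\psi>0$ has
two nearby contours, one following each loop. They cross the first and third
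quadrants. Each small level $\psi<0$ then has one nearby contour, which follows
both loops and crosses the second and fourth quadrants.

The period over a contour with $\psi>0$ is $\pm\chi(\psi)\log\psi$ plus a
function that is smooth up to $\psi=0$. Since the period is zero, $\chi$
vanishes to infinite order at $0$. Hence $\chi(xy)\log|x|$ is smooth, and
\[
 d\bigl(\chi(xy)\log|x|\bigr)\wedge d\psi=\chi(\psi)\,dx\wedge dy .
\]
Adding this function to $\beta$ gives a solution near the saddle.

Continue this solution around each loop by integrating along the flow. On
returning to the saddle, it differs from the local solution by smooth functions
$R_1(\psi)$ and $R_2(\psi)$. The vanishing of the periods gives $R_1=R_2=0$ for
$\psi>0$, and $R_1+R_2=0$ for $\psi<0$. In particular, $R_1$ vanishes to
infinite order at $0$. We may therefore add $\pm R_1(\psi)$ to the local
solution in the second quadrant only, without losing smoothness. One loop
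arrives along the boundary of that quadrant and the other leaves along it, so
the two differences change by opposite amounts. With the right sign both
vanish, and we have a solution near the whole figure eight. \qed

\end{document}
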